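\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Trace scaling automorphisms: a short proof]
{A short proof of the classification of trace scaling automorphisms of
$\mathcal{W}\otimes\mathbb{K}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nawata's theorem that the scaling factor is a complete
outer conjugacy invariant for trace scaling automorphisms of the stabilized
Razak-Jacelon algebra. An automorphism close to the identity with scaling factor
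$(n+1)/n$ yields an almost central equivalence between $n$ and $n+1$ copies of
the unit, and this gives the necessary unitary homotopies by an explicit formula.
The proof uses no $KK$-theory, no stable uniqueness theorem and no
C$^*$-algebraic Rohlin property.
\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ \cite{Raz,J} is a simple separable nuclear stably
projectionless C$^*$-algebra whose $K$-groups vanish. It has a tracial state
$\tau_{\W}$, and every densely defined lower semicontinuous trace on $\W$ is a
multiple of $\tau_{\W}$. Hence each automorphism $\alpha$ of $\W\otimes\K$
multiplies the trace $\tau:=\tau_{\W}\otimes\mathrm{Tr}$ by a number
$\lambda(\alpha)>0$. One calls $\alpha$ \textit{trace scaling} when
$\lambda(\alpha)\neq1$.

Connes \cite{C2} proved that the scaling factor determines a trace scaling
automorphism of the AFD II$_\infty$ factor up to outer conjugacy. Analogues for
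stable UHF algebras and for certain stable AF algebras were found in \cite{EEK}
and \cite{EK}. The analogue for $\W\otimes\K$ is due to Nawata \cite{Na1}, and the
purpose of this paper is to give a short proof of it.

The proof in \cite{Na1} starts from a $KK$-theoretic stable uniqueness theorem of
Elliott and Niu. This is used to classify certain projections and unitaries in
Kirchberg's central sequence algebra $F(\W)$, and to bound the length of unitary
homotopies there. The Rohlin property is then derived by Kishimoto's method, and
cohomology vanishing and an intertwining argument finish the proof. Szab\'o
\cite{Sz1,Sz2} extended the theorem to a large class of $KK$-contractible
algebras, obtaining the homotopies from a lemma of Gong and Lin. More recently,
Nawata \cite{Na2} classified all aperiodic automorphisms of $\W$. That paper works
with small Rohlin towers and a reduction to unitaries that are tracially equal to
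$1$. Both ideas appear below as well. However, \cite{Na2} still draws on the
structure of $F(\W)$ established in \cite{Na1}.

Our observation is that the homotopies can be written down by hand. There are
automorphisms of $\W\otimes\K$ close to the identity with scaling factor $(n+1)/n$
for large $n$. Such an automorphism produces an almost central path of projections
$p(t)$, in a matrix algebra over the multiplier algebra, from a scalar projection
of rank $n+1$ to a scalar subprojection of rank $n$. A central unitary $x$
commutes with $p(t)$, and so
$$
\bigl(1+(x-1)p(0)\bigr)\bigl(1+(x^*-1)p(t)\bigr)
$$
is an almost central unitary path of length at most $2\pi$ from $1$ to $x\oplus1$.
This takes the place of Sections 3--5 of \cite{Na1}. The extra matrix coordinates
are harmless, because property (SI) absorbs them when $x-1$ is tracially null.

Section \ref{sec:pre} fixes notation and states the three results that we quote:
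surjectivity onto the von Neumann central sequence algebra together with property
(SI), Connes' stability theorem, and the Razak-Robert classification. Each of them
is older than \cite{Na1}, and results of the same three kinds are inputs there
too. Section \ref{sec:homotopy} constructs the homotopies; this is the step for
which we know no earlier source. Section \ref{sec:cohomology} deduces approximate
cohomology vanishing, adapting techniques of Herman-Ocneanu \cite{HO}, Kishimoto
\cite{Kis} and Matui-Sato \cite{MS1}. In Section \ref{sec:outer} a brief Baire
category argument, which is an abstract form of the Evans-Kishimoto intertwining
\cite{EK}, completes the proof of the following theorem.

\begin{mainthm}[Nawata]
Two trace scaling automorphisms $\alpha$ and $\beta$ of $\W\otimes\K$ are outer
conjugate if and only if $\lambda(\alpha)=\lambda(\beta)$.
\end{mainthm}

\section{Preliminaries}\label{sec:pre}

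\subsection{Notation}
Throughout, $A:=\W\otimes\K$ and $M(A)$ is its multiplier algebra. The group
$\Aut(A)$ with the point-norm topology and the unitary group $U(M(A))$ with the
strict topology are Polish groups. Automorphisms $\alpha$ and $\beta$ are
\textit{outer conjugate} if $\alpha=\Ad(w)\circ\theta\circ\beta\circ\theta^{-1}$
for some $w\in U(M(A))$ and $\theta\in\Aut(A)$. Every automorphism induced by
$\alpha$ is again written $\alpha$, and it acts on matrices entrywise. The letter
$G$ always stands for a non-empty finite set of self-adjoint contractions in $A$.

\subsection{Central sequence C$^*$-algebras}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$, and let $M(A)^\omega$ be the norm
ultrapower of $M(A)$. Following Kirchberg \cite{Kir}, put
$$
\Ann:=\{x\in M(A)^\omega\mid xA=Ax=0\},\qquad
F(A):=(M(A)^\omega\cap A')/\Ann .
$$
We need an algebra containing both $F(A)$ and $M(A)$. Let $E$ be the closed linear
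span of $AM(A)^\omega A$, and put
$$
\mathcal{N}:=\{x\in M(A)^\omega\mid xE+Ex\subset E\},\qquad B:=\mathcal{N}/\Ann .
$$
This makes sense because $\Ann$ is the annihilator of $E$, hence an ideal of the
C$^*$-algebra $\mathcal{N}$. Automorphisms of $A$ act on $B$, and $B$ has the
following properties.
\begin{itemize}
\item[(B1)] $F(A)$ and $M(A)$ are commuting unital subalgebras of $B$. Indeed, if
$x\in M(A)^\omega\cap A'$, $y\in M(A)$ and $a\in A$, then $xya=yax=yxa$, and
similarly $axy=ayx$.
\item[(B2)] For $x\in\mathcal{N}$ and $a\in A$, the elements $xa$, $ax$ and
$xa-ax$ have the same norm in $B$ as in $M(A)^\omega$. Indeed, they lie in $E$,
and $E\cap\Ann=0$.
\item[(B3)] Every element of $U_0(B)$, the identity component of the unitary group
of $B$, is represented by a sequence of unitaries in $M(A)$. Indeed, it is a
product of exponentials, and self-adjoint elements lift.
\end{itemize}
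For an $m\times n$ matrix $x$ over $B$ we write
$$
\|x\|_G:=\max_{a\in G}\|(a\otimes1_m)x-x(a\otimes1_n)\| .
$$
This seminorm vanishes on matrices over $F(A)$, and it satisfies
$$
\|xy\|_G\le\|x\|_G\|y\|+\|x\|\|y\|_G,\qquad \|x^*\|_G=\|x\|_G,\qquad
\|\alpha(x)\|_G=\|x\|_{\alpha^{-1}(G)} .
$$

\subsection{The trace kernel}
The weak closure of $\W$ in the GNS representation of $\tau_{\W}$ is the AFD
II$_1$ factor $\mathcal{R}$. That of $A$ with respect to $\tau$ is
$\mathcal{M}:=\mathcal{R}\mathbin{\bar\otimes}B(\ell^2)$, and every automorphism
of $A$ extends to $\mathcal{M}$. Let $\mathcal{M}_\omega$ be the asymptotic
centralizer of $\mathcal{M}$, which is a finite von Neumann algebra. The map
$(x_n)_n\mapsto(x_n\otimes1)_n$ gives the standard identifications $F(\W)=F(A)$
and $\mathcal{R}^\omega\cap\mathcal{R}'=\mathcal{M}_\omega$ (see \cite{Kir} and
\cite[Lemma 2.11]{C1}). So the natural map
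$F(\W)\to\mathcal{R}^\omega\cap\mathcal{R}'$ becomes a unital homomorphism
$$
\varrho:F(A)\to\mathcal{M}_\omega .
$$
Sequences in $\Ann$ tend to zero $*$-strongly. Thus $\varrho$ sends the class of
any central sequence in $M(A)$ to the class of the same sequence, and it therefore
commutes with the automorphisms of $A$. Its kernel $J$ consists of the classes of
the central sequences $(x_n)_n$ in $\W$ with
$\lim_{n\to\omega}\tau_{\W}(x_n^*x_n)=0$.

\begin{thm}[Sato, Kirchberg-R\o rdam, Matui-Sato]\label{thm:SI}\ \\
(i) The homomorphism $\varrho$ is surjective.\\
(ii) Let $e\in J$ and $b\in F(A)$ be positive contractions such that $\varrho(b)$
is a non-zero projection. Then $s^*s=e$ and $bs=s$ for some $s\in F(A)$.
\end{thm}

Part (i) is \cite[Theorem 3.3]{KR} for the unitization of $\W$; see also
\cite{S}. Part (ii) is a special case of property (SI) \cite{MS2}, which holds for
all simple separable nuclear $\mathcal{Z}$-stable C$^*$-algebras and in particular
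for $\W$. For the non-unital statement, see \cite[Theorem B]{Sz2} with the trivial
group.

We also use the following familiar property of $J$ (cf.\ \cite[Section 4]{KR}).

\begin{lem}\label{lem:unit}
For every separable subset $S$ of $J$ there is a positive contraction $e\in J$
with $ex=x$ for all $x\in S$.
\end{lem}
\begin{proof}
Represent a strictly positive contraction $h$ of $C^*(S)$ by positive contractions
$h_n\in\W$, and let $g_k(t):=\min\{kt,1\}$. For each $k$, the sequence
$(g_k(h_n))_n$ is central and its traces tend to $0$ along $\omega$. The same is
then true of $(g_{k(n)}(h_n))_n$ if $k(n)\to\infty$ slowly enough along $\omega$.
The class $e\in J$ of this sequence satisfies $eh=h$, because
$\|(1-g_k(h_n))h_n\|\le1/k$.
\end{proof}

\begin{thm}[Connes]\label{thm:Connes}
Let $\alpha\in\Aut(A)$ be trace scaling. Then every unitary in
$\mathcal{M}_\omega$ has the form $z\alpha(z)^*$ for a unitary
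$z\in\mathcal{M}_\omega$.
\end{thm}

This is \cite[Theorem 2.1.3]{C2}, whose hypothesis is that no non-zero power of
$\alpha$ is centrally trivial on $\mathcal{M}$. The hypothesis holds since these
powers scale the trace, whereas centrally trivial automorphisms of $\mathcal{M}$
are inner \cite[Lemma 5]{C2}.

\subsection{Razak-Jacelon algebra}
The classification of homomorphisms in \cite[Theorem 1.0.1 and Section 6]{Rob},
which extends \cite{Raz}, gives the following.

\begin{thm}[Razak, Robert]\label{thm:Razak}\ \\
(i) The homomorphism $\lambda:\Aut(A)\to\mathbb{R}^\times_+$ is surjective.\\
(ii) If $\varphi$ and $\psi$ are endomorphisms of $A$ with
$\tau\circ\varphi=\tau\circ\psi=c\tau$ for some $c>0$, then $\psi$ is a point-norm
limit of maps $\Ad(z)\circ\varphi$ with $z\in U(M(A))$.
\end{thm}

\section{Homotopy of unitaries}\label{sec:homotopy}

The aim of this section is to connect $x\oplus1$ to $1$ by a short almost central
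path, for any unitary $x\in F(A)$. The first lemma is a finite-stage counterpart
of the infiniteness of the unit of $F(\W)$. In \cite{Na1} that fact comes at the
end of the analysis of $F(\W)$; here we begin with it.

\begin{lem}\label{lem:n}
For any $G$ and $\delta>0$ there are $n\in\mathbb{N}$ and an $n\times(n+1)$ matrix
$V$ over $M(A)$ such that
$$
V^*V=1_{n+1},\qquad VV^*=1_n,\qquad \|V\|_G<\delta .
$$
\end{lem}
\begin{proof}
Fix $h\in A_+$ with $\tau(h)=1$. The function $\lambda(\theta)=\tau(\theta(h))$ is
lower semicontinuous on $\Aut(A)$, and it is continuous because
$\lambda(\theta)=\lambda(\theta^{-1})^{-1}$. A continuous surjective homomorphism
of Polish groups is open \cite[Theorem 1.2.6]{BK}. So Theorem \ref{thm:Razak} (i)
provides $n\in\mathbb{N}$ and $\theta\in\Aut(A)$ with
$$
\lambda(\theta)=\frac{n+1}{n},\qquad \|\theta(a)-a\|<\frac{\delta}{2}\quad(a\in G).
$$
As $A$ is stable, for each $j$ there is a $1\times j$ matrix $R_j$ over $M(A)$
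with $R_j^*R_j=1_j$ and $R_jR_j^*=1$. The endomorphisms
$$
\varphi(a):=R_{n+1}(a\otimes1_{n+1})R_{n+1}^*,\qquad
\psi(a):=R_n(\theta(a)\otimes1_n)R_n^*
$$
both multiply $\tau$ by $n+1$. By Theorem \ref{thm:Razak} (ii) there is
$z\in U(M(A))$ with $\|z\varphi(a)z^*-\psi(a)\|<\delta/2$ for $a\in G$. Put
$V:=R_n^*zR_{n+1}$. For $a\in G$, the matrix $V(a\otimes1_{n+1})V^*$ is within
$\delta/2$ of $\theta(a)\otimes1_n$, hence within $\delta$ of $a\otimes1_n$.
\end{proof}

For a C$^*$-subalgebra $D$ of $F(A)$, let $\widehat{D}$ be the closed linear span
of $D\cdot M(A)$ in $B$. By (B1), it is a C$^*$-algebra and an $M(A)$-bimodule.
Let $U_k(D)$ be the path component of $1_k$ in the group of unitaries belonging to
$1_k+M_k(\widehat{D})$. These groups are closed under direct sums and under
conjugation by scalar unitary matrices. They are $\alpha$-invariant if $D$ is.

The cancellation in the next lemma is of the kind used by Cuntz \cite{Cu} in
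computing the $K$-theory of $\mathcal{O}_n$.

\begin{lem}\label{lem:homotopy}
For any $G$ and $\delta>0$ there is $k\in\mathbb{N}$ with the following property.
If $D$ is a C$^*$-subalgebra of $F(A)$ and $x\in1+D$ is a unitary, then there is a
$2\pi$-Lipschitz path $h_x:[0,1]\to U_k(D)$ with
$$
h_x(0)=1_k,\qquad h_x(1)=x\oplus1_{k-1},\qquad \|h_x(t)\|_G<\delta\quad(0\le t\le1).
$$
\end{lem}
\begin{proof}
Take $n$ and $V$ from Lemma \ref{lem:n} with $\|V\|_G<\delta/2$, and let
$k:=2n+2$. Let $q_0,q_1,q_2$ be the scalar projections onto the summands of
$\mathbb{C}^k=\mathbb{C}\oplus\mathbb{C}^n\oplus\mathbb{C}^{n+1}$. In $M_k(M(A))$
there is a scalar partial isometry from $q_0+q_1$ to $q_2$, and $V$ defines a
partial isometry from $q_2$ to $q_1$. If $y$ is either of these two, then $y^*y$
and $yy^*$ are orthogonal scalar projections, and
$$
(\cos^2s)\,y^*y+(\sin s\cos s)(y+y^*)+(\sin^2s)\,yy^*\qquad(0\le s\le\pi/2)
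$$
is a $1$-Lipschitz path of projections from $y^*y$ to $yy^*$ on which
$\|\cdot\|_G\le\|y\|_G$. Concatenating the two paths and rescaling, we get a
$\pi$-Lipschitz path of projections $p:[0,1]\to M_k(M(A))$ with
$$
p(0)=q_0+q_1,\qquad p(1)=q_1,\qquad \|p(t)\|_G<\delta/2 .
$$
By (B1), $x$ commutes with the entries of $p(t)$. Hence
$$
h_x(t):=\bigl(1_k+(x-1)p(0)\bigr)\bigl(1_k+(x^*-1)p(t)\bigr)
$$
is a unitary in $1_k+M_k(\widehat{D})$, with $h_x(0)=1_k$ and
$h_x(1)=1_k+(x-1)q_0$. The first factor is a constant unitary matrix over $F(A)$,
and $\|x^*-1\|\le2$. This gives both estimates.
\end{proof}

\section{Cohomology vanishing}\label{sec:cohomology}

In this section we approximate unitaries in $F(A)$ by coboundaries of almost
central unitaries. We first do so after adding a finite-dimensional representation
of $\mathbb{Z}$, and then absorb that representation. This division of labour is
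familiar from classification theory; see \cite{GS} for group actions.

The first step holds for every automorphism. It combines the argument of
\cite[Theorem 1]{HO} with a comparison of cyclic shifts of lengths $N$ and $N+1$
in the spirit of \cite{Kis}.

\begin{pro}\label{pro:stable}
Let $\alpha\in\Aut(A)$, let $D$ be an $\alpha$-invariant C$^*$-subalgebra of
$F(A)$, and let $u\in1+D$ be a unitary. For any $G$ and $\varepsilon>0$ there are
$m\ge2$, a scalar unitary matrix $Z=1\oplus C\in M_m(\mathbb{C})$ with
$C\in M_{m-1}(\mathbb{C})$, and $y\in U_m(D)$ such that
$$
\|y\|_G<\varepsilon,\qquad \|(u\oplus1_{m-1})-yZ\alpha(y)^*Z^*\|<\varepsilon .
$$
\end{pro}
\begin{proof}
Fix an integer $N>8\pi/\varepsilon$. Apply Lemma \ref{lem:homotopy} to
$\bigcup_{j=0}^N\alpha^{-j}(G)$ and $\varepsilon/2$, obtaining $k$ and the paths
$h_x$. Put $w:=u\oplus1_{k-1}$, and let $w^{(n)}$ be the direct sum of $n$ copies
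of $w$. Let $C_n:=\sum_{j\in\mathbb{Z}/n}e_{j+1,j}\otimes1_k$ be the cyclic shift
of $n$ blocks of size $k$. We claim that for $n\in\{N,N+1\}$ there is
$Y_n\in U_{nk}(D)$ with
\begin{equation}\label{eq:HO}
\|Y_n\|_G<\frac{\varepsilon}{2},\qquad
\|Y_n^*w^{(n)}C_n\alpha(Y_n)-C_n\|\le\frac{2\pi}{n}.
\end{equation}
Define unitaries in $1+D$ by $u_0:=1$, $u_{j+1}:=u\alpha(u_j)$ and
$x:=\alpha^{-n}(u_n^*)$. Put
$$
y_j:=(u_j\oplus1_{k-1})\,\alpha^j\bigl(h_x(j/n)\bigr)\qquad(0\le j\le n).
$$
Since $u_j\oplus1_{k-1}=h_{u_j}(1)$, we have $y_j\in U_k(D)$. Also $y_0=y_n=1_k$,
and for $0\le j<n$ we have $\|y_j\|_G<\varepsilon/2$ and
$$
\|w\alpha(y_j)-y_{j+1}\|=\|h_x(j/n)-h_x((j+1)/n)\|\le\frac{2\pi}{n}.
$$
So $Y_n:=y_0\oplus\dots\oplus y_{n-1}$ satisfies
$\|w^{(n)}C_n\alpha(Y_n)-Y_nC_n\|\le2\pi/n$, which proves the claim.

Let $m:=(N+1)k$ and $Z:=1_k\oplus C_N$. As elements of
$M_{N+1}(\mathbb{C})\otimes1_k$, the unitaries $Z$ and $C_{N+1}$ have the
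eigenvalues
$$
e^{2\pi ij/N}\quad\text{and}\quad e^{2\pi ij/(N+1)}\qquad(j=0,1,\dots,N)
$$
respectively, counted with multiplicity. Corresponding eigenvalues differ by at
most $2\pi/(N+1)$. Hence there is a unitary $g\in M_{N+1}(\mathbb{C})\otimes1_k$
with $\|gC_{N+1}g^*-Z\|\le2\pi/(N+1)$. Note that $g$ commutes with $w^{(N+1)}$.

Put $X:=gY_{N+1}g^*$ and $Y:=1_k\oplus Y_N$. The two cases of \eqref{eq:HO} give
$$
\|w^{(N+1)}Z-XZ\alpha(X)^*\|\le\frac{6\pi}{N+1},\qquad
\|Y^*w^{(N+1)}Z\alpha(Y)-(w\oplus C_N)\|\le\frac{2\pi}{N}.
$$
Since $w\oplus C_N=(u\oplus1_{m-1})Z$, the unitary $y:=Y^*X\in U_m(D)$ satisfies
$$
\|(u\oplus1_{m-1})Z-yZ\alpha(y)^*\|\le\frac{8\pi}{N}<\varepsilon,\qquad
\|y\|_G<\varepsilon . \qedhere
$$
\end{proof}

The room for the absorption comes from a small Rohlin tower; compare
\cite[Section 2]{Na2}. For trace scaling automorphisms it follows quickly from
Connes' theorem.

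\begin{lem}\label{lem:tower}
Let $\alpha\in\Aut(A)$ be trace scaling, let $D$ be a separable C$^*$-subalgebra
of $J$, and let $n\in\mathbb{N}$. Then there is a contraction $s\in F(A)$ with
$$
ds=0,\quad s^*sd=d\quad(d\in D),\qquad s^*\alpha^j(s)=0\quad(1\le j<n).
$$
\end{lem}
\begin{proof}
Theorem \ref{thm:Connes}, applied to a scalar, gives a unitary
$z\in\mathcal{M}_\omega$ with $\alpha(z)=e^{2\pi i/n}z$. Let $q$ be its spectral
projection for the arc $\{e^{it}\mid0\le t<2\pi/n\}$. The projections
$q,\alpha(q),\dots,\alpha^{n-1}(q)$ are orthogonal with sum $1$, so $q\ne0$. Lift
$q$ to a positive contraction $f\in F(A)$ by Theorem \ref{thm:SI} (i). By Lemma
\ref{lem:unit} there is a positive contraction $e\in J$ acting as a left unit on
$$
D\cup fD\cup\{f\alpha^j(f)\mid1\le j<n\}\subset J .
$$
The positive contraction $b:=f(1-e)f$ then satisfies $\varrho(b)=q$, $bD=Db=0$ and
$b\alpha^j(b)=0$ for $1\le j<n$. Theorem \ref{thm:SI} (ii) gives $s$ with
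$s^*s=e$ and $bs=s$. Thus $ds=dbs=0$, $s^*sd=ed=d$ and
$s^*\alpha^j(s)=s^*b\alpha^j(b)\alpha^j(s)=0$.
\end{proof}

We come to the main result of this section. Its proof begins with the reduction
used in \cite[Section 3]{Na2}, and then averages along a tower as in \cite{Kis}
and \cite{MS1}.

\begin{thm}\label{thm:cohomology}
Let $\alpha\in\Aut(A)$ be trace scaling, and let $u\in F(A)$ be a unitary. For any
$G$ and $\varepsilon>0$ there is $v\in U_0(B)$ with
$$
\|v\|_G<\varepsilon,\qquad \|u-v\alpha(v)^*\|<\varepsilon .
$$
\end{thm}
\begin{proof}
By Theorem \ref{thm:Connes}, $\varrho(u)=z\alpha(z)^*$ for a unitary $z$ in the
von Neumann algebra $\mathcal{M}_\omega$. Lifting a self-adjoint logarithm of $z$,
we find a unitary $v_0\in F(A)\cap U_0(B)$ with $\varrho(v_0)=z$. Then
$v_0^*u\alpha(v_0)\in1+J$, and if $v$ solves the problem for this unitary, then
$v_0v$ solves it for $u$. So we may assume that $u\in1+J$.

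Let $D\subset J$ be the C$^*$-algebra generated by the elements $\alpha^j(u)-1$,
$j\in\mathbb{Z}$. Take $m$, $Z=1\oplus C$ and $y$ from Proposition
\ref{pro:stable} for $G$ and $\varepsilon/2$. Choose an integer $L$ with
$12/\sqrt{L}<\varepsilon/2$, and take $s$ from Lemma \ref{lem:tower} with
$n=(m-1)L$. Write $s_j:=\alpha^j(s)$. Since $D$ is $\alpha$-invariant,
\begin{equation}\label{eq:tower}
ds_j=0,\quad s_j^*s_jd=d\quad(d\in\widehat{D}),\qquad
s_i^*s_j=0\quad(0\le i,j<n,\ i\ne j).
\end{equation}
Define rows over $F(A)$ by
$$
S:=(s_0,s_L,\dots,s_{(m-2)L}),\qquad
R:=\frac{1}{\sqrt{L}}\sum_{l=0}^{L-1}\alpha^l(S)C^{-l},\qquad T:=(1,R).
$$
By \eqref{eq:tower}, $S^*S$ is diagonal, so $\|S\|\le1$, and
$$
R^*R=\frac1L\sum_{l=0}^{L-1}C^l\alpha^l(S^*S)C^{-l}.
$$
Therefore $\|R\|\le1$ and $\|T\|\le\sqrt2$, the matrix $R^*R$ acts as a unit on
matrices over $\widehat{D}$, and $dR=0$ for $d\in\widehat{D}$. It follows that
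$xT^*Tx'=xx'$ for $x,x'\in M_m(\widehat{D})$. Hence
$$
\sigma:M_m(\widehat{D})\to B,\qquad \sigma(x):=TxT^*,
$$
is a $*$-homomorphism, and $\sigma(d\oplus0)=d$. The entries of $T$ commute with
$A$, so $[a,\sigma(x)]=\sigma([a\otimes1_m,x])$ for $a\in A$. Thus
$\|\sigma(x)\|_G\le\|x\|_G$. Finally,
$$
\alpha(R)-RC=\frac{1}{\sqrt L}\bigl(\alpha^L(S)C^{1-L}-SC\bigr),
$$
which gives $\|\alpha(T)-TZ\|\le2/\sqrt{L}$ and consequently
\begin{equation}\label{eq:equiv}
\|\alpha(\sigma(x))-\sigma(Z\alpha(x)Z^*)\|\le\frac{6}{\sqrt L}\|x\|
\qquad(x\in M_m(\widehat{D})).
\end{equation}

The formula $\Sigma(x):=1+\sigma(x-1_m)$ defines a $1$-Lipschitz group
homomorphism $\Sigma:U_m(D)\to U_0(B)$. Put $v:=\Sigma(y)$. Then
$\|v\|_G\le\|y\|_G<\varepsilon$. Applying $\sigma$ to the difference estimated in
Proposition \ref{pro:stable}, we get
$$
\|u-v\,\Sigma(Z\alpha(y)Z^*)^*\|<\frac{\varepsilon}{2}.
$$
By \eqref{eq:equiv} with $x=y-1_m$, the unitary $\Sigma(Z\alpha(y)Z^*)$ is within
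$12/\sqrt L<\varepsilon/2$ of $\alpha(v)$. So $\|u-v\alpha(v)^*\|<\varepsilon$.
\end{proof}

\section{Outer conjugacy}\label{sec:outer}

In this section we deduce the classification. The category argument is a standard
one for Polish group actions (see \cite{Eff} and \cite[Proposition 3.2]{KeR}); we
include it in full.

Let $\Gamma:=U(M(A))\rtimes\Aut(A)$, with multiplication
$(w,\theta)(w',\theta')=(w\theta(w'),\theta\theta')$ and the product topology.
This Polish group acts continuously on $\Aut(A)$ by
$$
(w,\theta)\cdot\alpha:=\Ad(w)\circ\theta\circ\alpha\circ\theta^{-1},
$$
and its orbits are the outer conjugacy classes. The function $\lambda$ is constant
on orbits, being a homomorphism into an abelian group that is trivial on inner
automorphisms. Fix a positive number $c\neq1$, and consider the metrizable
$\Gamma$-space
$$
\mathcal{X}:=\{\alpha\in\Aut(A)\mid\lambda(\alpha)=c\}.
$$
Closures and interiors of subsets of $\mathcal{X}$ are taken in $\mathcal{X}$. By
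Theorem \ref{thm:Razak} (ii), the inner perturbations $\Ad(u)\circ\alpha$ of any
$\alpha\in\mathcal{X}$ are dense in $\mathcal{X}$.

\begin{lem}\label{lem:open}
If $\alpha\in\mathcal{X}$ and $O\subset\Gamma$ is open, then
$O\cdot\alpha\subset\Int\overline{O\cdot\alpha}$.
\end{lem}
\begin{proof}
After translating $O$, it is enough to show that
$\alpha\in\Int\overline{O\cdot\alpha}$ when $O$ contains the identity. Choose $G$
and $\varepsilon>0$ such that $O$ contains every $(w,\theta)$ with
$$
\|(w-1)a\|<\varepsilon,\qquad\|a(w-1)\|<\varepsilon,\qquad
\|\theta(a)-a\|<\varepsilon\qquad(a\in G).
$$
Suppose that $\alpha$ lies in the closure of the open set
$\mathcal{X}\setminus\overline{O\cdot\alpha}$. By density of the inner
perturbations, there are $u_n\in U(M(A))$ with
$\Ad(u_n)\circ\alpha\notin O\cdot\alpha$ and $\Ad(u_n)\circ\alpha\to\alpha$. The
sequence $(u_n)_n$ is then central and defines a unitary $u\in F(A)$.

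Take $v$ from Theorem \ref{thm:cohomology}, and represent it by unitaries
$v_n\in M(A)$ using (B3). The unitaries $w_n:=u_n\alpha(v_n)v_n^*$ represent an
element of $B$ at distance less than $\varepsilon$ from $1$. By (B2), we have
$(w_n,\Ad(v_n))\in O$ for all $n$ in a set belonging to $\omega$. But
$$
(w_n,\Ad(v_n))\cdot\alpha=\Ad\bigl(w_nv_n\alpha(v_n)^*\bigr)\circ\alpha
=\Ad(u_n)\circ\alpha ,
$$
which is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Two trace scaling automorphisms $\alpha$ and $\beta$ of $\W\otimes\K$ are outer
conjugate if and only if $\lambda(\alpha)=\lambda(\beta)$.
\end{thm}
\begin{proof}
We have already seen that $\lambda$ is an outer conjugacy invariant. Conversely,
let $\alpha,\beta\in\mathcal{X}$. Call a pair $(O,P)$ of open subsets of $\Gamma$
\textit{good} if
$$
\Int\overline{O\cdot\alpha}\ \cap\ \Int\overline{P\cdot\beta}\ne\emptyset .
$$
The pair $(\Gamma,\Gamma)$ is good, since both orbits are dense. If $(O,P)$ is
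good, then the non-empty open set above meets $O\cdot\alpha$, so it contains
$g\cdot\alpha$ for some $g\in O$. By Lemma \ref{lem:open}, $(O',P)$ is good for
every open neighbourhood $O'$ of $g$. The same holds with the roles of $O$ and $P$
exchanged.

Fix a complete metric on $\Gamma$. Shrinking the two sets alternately, we obtain
good pairs $(O_n,P_n)$ with $\overline{O_{n+1}}\subset O_n$,
$\overline{P_{n+1}}\subset P_n$ and diameters tending to $0$. Let
$\bigcap_nO_n=\{g\}$ and $\bigcap_nP_n=\{h\}$. If $g\cdot\alpha\neq h\cdot\beta$,
then by continuity $O_n\cdot\alpha$ and $P_n\cdot\beta$ eventually lie in disjoint
closed neighbourhoods of these two points, and $(O_n,P_n)$ is not good. Hence
$g\cdot\alpha=h\cdot\beta$, so $\alpha$ and $\beta$ are outer conjugate.
\end{proof}

\begin{rem}
The assumption $c\neq1$ entered only through Theorem \ref{thm:Connes}. The same
proof therefore shows that two trace preserving automorphisms of $\W\otimes\K$ are
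outer conjugate when all their non-zero powers are outer on $\mathcal{M}$. This
case is also covered by \cite[Theorem D]{Sz2}.
\end{rem}

\end{document}
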